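\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{A convolution inequality approach to the density of the superdiffusive elephant random walk limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

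\begin{abstract}
Guérin, Laulin and Raschel proved that the limit of the superdiffusive elephant random walk has a bounded smooth density with full support in dimensions $1$, $2$ and $3$. We give a short, self-contained proof that works in every dimension. After a change of variable, the radial maximum of the characteristic function satisfies $xh(x)\leq (h*h)(x)$, and one Laplace transform turns this into exponential decay. The density is therefore an entire function, so no separate study of the support is needed. The argument also proves their conjecture on the support of the associated urn limit.
\end{abstract}

\section{Introduction and main results}

\paragraph{Context}
The elephant random walk (ERW) is a walk that remembers its whole past. It is due to Schütz and Trimper \cite{ST} on $\mathbb{Z}$, and was extended to $\mathbb{Z}^d$ by Bercu and Laulin \cite{BL}. Let $\cD$ be the set of the $2d$ unit vectors of $\mathbb{Z}^d$. The first step $X_1$ has an arbitrary law $q$ on $\cD$. To make step $n+1$, the walker recalls one of its first $n$ steps, chosen uniformly. It repeats this step with probability $p$, and takes each of the other directions with probability $\frac{1-p}{2d-1}$. Its position is $S_n=X_1+\cdots+X_n$.

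Throughout the paper we are in the superdiffusive regime, that is,
\[
a:=\frac{2dp-1}{2d-1}\in\Bigl(\frac12,1\Bigr).
\]
It is then known \cite{BB,Bercu,CGS,BL} that there is a random vector $L$ such that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{S_n}{n^a}=L\quad\text{a.s.}
\end{equation}

Guérin, Laulin and Raschel \cite{GLR} showed that $L$ has a bounded smooth density with support $\dR^d$ when $d\leq3$. They start from a fixed-point equation and follow the method of Liu \cite{Liu} and of Chauvin, Mailler and Pouyanne \cite{CMP}. They first determine the support, and deduce that the characteristic function $\varphi$ has modulus less than $1$ away from the origin. They then show that $\limsup|\varphi|$ at infinity is $0$ or $1$, exclude the value $1$, obtain a polynomial rate, and improve the rate by iteration. For $d=2,3$, finding the support requires a classification of invariant subspaces in dimension $2d-1$. The case $d\geq4$ is left open there.

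Several other works are close to this question. Leckey \cite{Leckey} has a general smoothness theorem for solutions of fixed-point equations. Together with the facts in Section~\ref{sec:fpe} below, it would give a bounded smooth density for every $d$. Its proof also passes through convergence to zero, a polynomial rate and an iteration, and it does not determine the support. Qin \cite{Qin} proved that $L\neq0$ a.s.\ for every $d$, using a differential equation for the characteristic function of a one-dimensional, continuous-time limit. For $d=1$, unimodality and tail asymptotics are obtained in \cite{GLRS}, a local limit theorem in \cite{TV}, and full support and absence of atoms for more general memories in \cite{WY}.

\paragraph{Our contributions}
The purpose of this paper is a short proof of the following result.

\begin{thm}\label{thm:main}
For every $d\geq1$, every $a\in(\frac12,1)$ and every first step law $q$, the limit $L$ has a density on $\dR^d$ which is bounded, smooth, and positive at every point. In particular, the support of $L$ is $\dR^d$. Moreover, the density is the restriction of an entire function on $\dC^d$.
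\end{thm}

The proof reverses the order of the argument in \cite{GLR}. We begin with the decay of $\varphi$, which comes in a single step from the elementary Lemma~\ref{lem:key}. The decay is fast enough to make the density analytic, and an analytic probability density has full support. All the results we use are textbook facts: the $L^2$ martingale convergence theorem, the limit law of the classical Pólya urn, Fourier inversion and the identity theorem.

The martingale in Lemma~\ref{lem:cov} comes from \cite{Bercu,BL}, and the splitting in Proposition~\ref{prop:split} is that of \cite{GLR,CMP}. We prove both again. Radial maxima of characteristic functions appear in \cite{CLP,GLR}, and the idea of assuming only non-degeneracy, rather than full support, appears in \cite{Leckey}. Positivity is deduced from the fixed-point equation in the manner of Fill and Janson \cite{FJ}. Riccati-type equations for transforms of the limit occur in \cite{Qin,GLRS}, and decay of the form $\exp(-c|t|^\lambda)$ is known for a fixed-point equation with deterministic weights \cite{FPTT}. To our knowledge, the new points are the use of the Riccati \emph{inequality} of Lemma~\ref{lem:key} and the derivation of the support from analyticity.

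\paragraph{Dimension $1$}
For $d=1$, Theorem~\ref{thm:main} contains \cite[Thm~1.3]{GLR}. The fixed-point equation of \cite[Thm~1.1]{GLR} is recovered on the way, see Remark~\ref{rk:dim1}. We do not revisit the results of that paper on uniqueness and on moments.

\paragraph{Dimension $d\geq2$}
For $d=2,3$, Theorem~\ref{thm:main} contains \cite[Thm~1.5]{GLR}. In that paper, $L$ is studied as a linear image of the limit $\mathbf{W}\in\dR^{2d-1}$ of an urn with $2d$ colors, and it is conjectured that $\mathbf{W}$ always has full support. We do not need $\mathbf{W}$, but our proof applies to it unchanged, as explained in Section~\ref{sec:urn}.

\begin{cor}\label{cor:urn}
For every $d\geq1$ and $a\in(\frac12,1)$, the urn limit $\mathbf{W}$ has a bounded, real-analytic, everywhere positive density on $\dR^{2d-1}$.
\end{cor}

\section{The superdiffusive limit and its fixed-point equation}\label{sec:fpe}

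\subsection{Construction and non-degeneracy}

Since $\frac{1-a}{2d}=\frac{1-p}{2d-1}$, the walk can be constructed as follows (see \cite{Kursten}). For $n\geq1$, set
\begin{equation}\label{eq:def}
X_{n+1}=\begin{cases}X_{U_n}&\text{if }\varepsilon_n=1,\\ Z_n&\text{if }\varepsilon_n=0,\end{cases}
\end{equation}
where $U_n$ is uniform on $\{1,\ldots,n\}$, $\varepsilon_n$ is Bernoulli with parameter $a$, $Z_n$ is uniform on $\cD$, and all these variables are independent of each other and of $X_1$. We take \eqref{eq:def} as the definition, and use only that
\begin{equation}\label{eq:D}
\cD\text{ is finite, spans }\dR^d,\text{ and its elements sum to }0.
\end{equation}

\begin{lem}\label{lem:cov}
Let $X_1=u\in\cD$ be fixed. Then the limit \eqref{eq:limit} exists and is square integrable, and its covariance matrix $\Sigma_u$ is positive definite.
\end{lem}

\begin{proof}
Let $\cF_n=\sigma(X_1,\ldots,X_n)$ and $\gamma_n=\prod_{k=1}^{n-1}(1+a/k)\sim n^a/\Gamma(1+a)$. Since $\dE[X_{n+1}\mid\cF_n]=aS_n/n$, the sequence $S_n/\gamma_n$ is a martingale. Its increments $(X_{n+1}-aS_n/n)/\gamma_{n+1}$ are bounded by a constant times $n^{-a}$. As $2a>1$, it converges a.s.\ and in $L^2$. This gives \eqref{eq:limit}, and also
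\[
\dE[L\mid\cF_2]=\frac{u+X_2}{\Gamma(2+a)}.
\]
Since $a<1$, the step $X_2$ takes each value in $\cD$ with positive probability. By \eqref{eq:D}, $\langle t,X_2\rangle$ is not a.s.\ constant when $t\neq0$. Hence neither is $\langle t,L\rangle$.
\end{proof}

We write $\mu_u$ for the law of $L$ when $X_1=u$, and $\varphi_u$ for its characteristic function. For a general first step, the law of $L$ is the finite mixture $\sum_uq(u)\mu_u$.

\subsection{Splitting the walk in two}

\begin{prop}\label{prop:split}
Let $X_1=u\in\cD$ be fixed. Then
\begin{equation}\label{eq:fpe}
L=V^aL'+(1-V)^aL''\quad\text{a.s.},
\end{equation}
where
\begin{itemize}
\item $V$ is uniform on $(0,1)$;
\item $L'$ has law $\mu_u$;
\item $L''$ has law $\sum_{w\in\cD}\mathbb{P}(X_2=w)\mu_w$;
\item $V$, $L'$ and $L''$ are independent.
\end{itemize}
\end{prop}

\begin{proof}
Color time $1$ red and time $2$ blue. For $n\geq2$, give time $n+1$ the color of time $U_n$, whatever the value of $\varepsilon_n$. The colors evolve as the classical Pólya urn started with one ball of each color. So if $R_n$ is the number of red times up to $n$, then $R_n/n$ converges a.s.\ to a uniform variable $V$ on $(0,1)$, see \cite{Polya}. In particular, both colors occur infinitely often. Let $S'$ and $S''$ be the walks formed by the red steps and by the blue steps, taken in order, so that
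\begin{equation}\label{eq:sum}
S_n=S'_{R_n}+S''_{n-R_n}.
\end{equation}

Prescribing the colors amounts to requiring, separately for each $n\geq2$, that $U_n$ be one of the times up to $n$ with the same color as $n+1$. Given the colors, the $U_n$ are therefore independent and uniform on these sets, while the pairs $(\varepsilon_n,Z_n)$ are unaffected. Thus, given the colors, $S'$ and $S''$ obey the rule \eqref{eq:def}, have first steps $u$ and $X_2$, and are built from disjoint families of independent variables. Their conditional joint law does not depend on the colors, so $S'$, $S''$ and $V$ are independent. Now divide \eqref{eq:sum} by $n^a$ and apply \eqref{eq:limit} to $S'$ and $S''$.
\end{proof}

\begin{rk}\label{rk:dim1}
For the ERW with $d=1$ and $u=1$, the law $\mu_{-1}$ is the reflection of $\mu_1$. So $L''$ is distributed as a copy of $L$ times an independent sign, equal to $+1$ with probability $p$. In this form, \eqref{eq:fpe} is the equation of \cite[Thm~1.1]{GLR}.
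\end{rk}

\section{Existence and positivity of the density}

\subsection{A convolution inequality}

\begin{lem}\label{lem:key}
Let $h:[0,\infty)\to[0,1]$ be continuous, with $h(0)=1$ and $h\not\equiv1$. Assume that
\begin{equation}\label{eq:conv}
x\,h(x)\leq\int_0^xh(y)\,h(x-y)\,\dd y\qquad\text{for all }x>0.
\end{equation}
Then there is $c>0$ such that $\int_0^\infty\ee^{cx}h(x)\,\dd x\leq1/c$.
\end{lem}

\begin{proof}
The integral $\int_0^\infty\ee^{-x}h(x)\,\dd x$ lies in $(0,1)$, so it equals $1/(1+2c)$ for some $c>0$. Fix $T>0$ and let $H(s)=\int_0^T\ee^{sx}h(x)\,\dd x$, a positive smooth function of $s\in\dR$. By \eqref{eq:conv},
\[
H'(s)=\int_0^T\ee^{sx}\,x\,h(x)\,\dd x\leq\iint_{y,z\geq0,\ y+z\leq T}\ee^{s(y+z)}h(y)h(z)\,\dd y\,\dd z\leq H(s)^2.
\]
This says that $(1/H)'\geq-1$. Integrating from $-1$ to $c$, we get
\[
\frac1{H(c)}\geq\frac1{H(-1)}-(1+c)\geq(1+2c)-(1+c)=c.
\]
Let $T\to\infty$.
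\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The properties of the density asserted in the theorem are preserved by finite mixtures. It is therefore enough to prove them for each $\mu_u$.

\medskip
\textit{Step 1: decay of the characteristic functions.} For $x\geq0$, define
\[
h(x)=\max_{u\in\cD}\ \max_{\|\theta\|=1}\bigl|\varphi_u(x^a\theta)\bigr|.
\]
This function is continuous, takes values in $[0,1]$, and satisfies $h(0)=1$. As $t\to0$, we have $|\varphi_u(t)|^2=1-\langle t,\Sigma_ut\rangle+o(\|t\|^2)$. By Lemma~\ref{lem:cov}, it follows that $h(x)<1$ for small $x>0$.

The characteristic function $\psi$ of $L''$ in \eqref{eq:fpe} is a convex combination of the $\varphi_w$. Hence, for $x>0$ and $\|\theta\|=1$, conditioning on $V$ gives
\[
\bigl|\varphi_u(x^a\theta)\bigr|=\left|\int_0^1\varphi_u\bigl((vx)^a\theta\bigr)\,\psi\bigl(((1-v)x)^a\theta\bigr)\,\dd v\right|\leq\int_0^1h(vx)\,h\bigl((1-v)x\bigr)\,\dd v.
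\]
Taking the maximum over $u$ and $\theta$ and setting $y=vx$, we obtain \eqref{eq:conv}. By Lemma~\ref{lem:key}, $\int_0^\infty\ee^{cx}h(x)\,\dd x<\infty$ for some $c>0$.

\medskip
\textit{Step 2: analyticity and support.} Let $\omega_d$ be the area of the unit sphere of $\dR^d$, with $\omega_1=2$. For every $M\geq0$, polar coordinates with $\|t\|=x^a$ give
\[
\int_{\dR^d}\ee^{M\|t\|}\,|\varphi_u(t)|\,\dd t\leq a\,\omega_d\int_0^\infty x^{ad-1}\ee^{Mx^a}h(x)\,\dd x<\infty,
\]
where the last integral is finite by Step 1, because $0<a<1$. Consequently,
\[
f_u(z)=\frac1{(2\pi)^d}\int_{\dR^d}\ee^{-i(t_1z_1+\cdots+t_dz_d)}\,\varphi_u(t)\,\dd t
\]
converges locally uniformly in $z\in\dC^d$ and defines an entire function. On $\dR^d$ it is bounded by $(2\pi)^{-d}\|\varphi_u\|_1$, and by Fourier inversion it is a density of $\mu_u$. Being real-analytic and not identically zero, $f_u$ cannot vanish on a non-empty open subset of $\dR^d$. So every $\mu_u$ has support $\dR^d$.

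\medskip
\textit{Step 3: positivity at every point.} Conditioning on $(V,L'')$ in \eqref{eq:fpe} shows that
\[
g(x)=\dE\left[V^{-ad}f_u\left(\frac{x-(1-V)^aL''}{V^a}\right)\right]\in[0,\infty]
\]
is also a density of $\mu_u$. For any $x\in\dR^d$, we have $g(x)>0$. Indeed, $\{f_u>0\}$ is open and non-empty, and $L''$ is independent of $V$ and has support $\dR^d$ by Step 2. Since $g=f_u$ almost everywhere, we can choose $x_n\to x$ with $g(x_n)=f_u(x_n)$. Fatou's lemma and the continuity of $f_u$ then give
\[
f_u(x)=\lim_{n\to\infty}g(x_n)\geq g(x)>0.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{rk}
The decay also holds pointwise. By \eqref{eq:conv} and $h\leq1$, we have $xh(x)\leq2\int_{x/2}^xh(y)\,\dd y\leq\frac2c\,\ee^{-cx/2}$. Hence $|\varphi_u(t)|\leq C\exp\bigl(-\frac c2\|t\|^{1/a}\bigr)$ for all $t\in\dR^d$, with some constant $C$.
\end{rk}

\subsection{Application to the urn limit}\label{sec:urn}

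Let $\mathbf{U}_n\in\dR^{2d}$ count the steps made by the ERW in each of the $2d$ directions up to time $n$. Let $b_1,\ldots,b_{2d}$ be the canonical basis of $\dR^{2d}$, and let $\bar b$ be the average of these vectors. The limit $\mathbf{Y}$ of $n^{-a}(\mathbf{U}_n-n\bar b)$ lies in the hyperplane $\cH=\{y:\sum_jy_j=0\}$. The urn limit $\mathbf{W}$ of \cite{GLR} is the coordinate vector of $\mathbf{Y}$ in the basis $\frac12(b_1-b_j)$, $2\leq j\leq2d$, of $\cH$.

\begin{proof}[Proof of Corollary~\ref{cor:urn}]
The process $\mathbf{U}_n-n\bar b$ is a walk in $\cH\simeq\dR^{2d-1}$ that obeys \eqref{eq:def} with the step set $\{b_j-\bar b:1\leq j\leq2d\}$. These vectors span $\cH$ and sum to $0$, so \eqref{eq:D} holds with $2d-1$ in place of $d$. The proof of Theorem~\ref{thm:main} used only \eqref{eq:def}, \eqref{eq:D} and $a\in(\frac12,1)$. Its conclusion therefore holds for $\mathbf{Y}$ on $\cH$, and hence for $\mathbf{W}$.
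\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BB} E.~Baur and J.~Bertoin. Elephant random walks and their connection to Pólya-type urns. \emph{Phys. Rev. E}, 94:052134, 2016.

\bibitem{Bercu} B.~Bercu. A martingale approach for the elephant random walk. \emph{J. Phys. A}, 51:015201, 2018.

\bibitem{BL} B.~Bercu and L.~Laulin. On the multi-dimensional elephant random walk. \emph{J. Stat. Phys.}, 175:1146--1163, 2019.

\bibitem{CLP} B.~Chauvin, Q.~Liu, and N.~Pouyanne. Limit distributions for multitype branching processes of $m$-ary search trees. \emph{Ann. Inst. Henri Poincaré Probab. Stat.}, 50:628--654, 2014.

\bibitem{CMP} B.~Chauvin, C.~Mailler, and N.~Pouyanne. Smoothing equations for large Pólya urns. \emph{J. Theoret. Probab.}, 28:923--957, 2015.

\bibitem{CGS} C.~F. Coletti, R.~Gava, and G.~M. Schütz. Central limit theorem and related results for the elephant random walk. \emph{J. Math. Phys.}, 58:053303, 2017.

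\bibitem{FJ} J.~A. Fill and S.~Janson. Smoothness and decay properties of the limiting Quicksort density function. In \emph{Mathematics and Computer Science (Versailles, 2000)}, pages 53--64. Birkhäuser, 2000.

\bibitem{FPTT} G.~Furioli, A.~Pulvirenti, E.~Terraneo, and G.~Toscani. Strong convergence towards self-similarity for one-dimensional dissipative Maxwell models. arXiv:0810.4072.

\bibitem{GLR} H.~Guérin, L.~Laulin, and K.~Raschel. A fixed-point equation approach for the superdiffusive elephant random walk. arXiv:2308.14630.

\bibitem{GLRS} H.~Guérin, L.~Laulin, K.~Raschel, and T.~Simon. On the limit law of the superdiffusive elephant random walk. arXiv:2409.06836.

\bibitem{Kursten} R.~Kürsten. Random recursive trees and the elephant random walk. \emph{Phys. Rev. E}, 93:032111, 2016.

\bibitem{Leckey} K.~Leckey. On densities for solutions to stochastic fixed point equations. arXiv:1604.05787.

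\bibitem{Liu} Q.~Liu. Asymptotic properties and absolute continuity of laws stable by random weighted mean. \emph{Stochastic Process. Appl.}, 95:83--107, 2001.

\bibitem{Polya} G.~Pólya. Sur quelques points de la théorie des probabilités. \emph{Ann. Inst. H. Poincaré}, 1:117--161, 1930.

\bibitem{Qin} S.~Qin. Recurrence and transience of multidimensional elephant random walks. arXiv:2309.09795.

\bibitem{ST} G.~M. Schütz and S.~Trimper. Elephants can always remember: Exact long-range memory effects in a non-Markovian random walk. \emph{Phys. Rev. E}, 70:045101, 2004.

\bibitem{TV} H.~Trinas and G.~Valle. A superdiffusive local limit theorem for the elephant random walk and the breakdown of log-concavity. arXiv:2609.14753.

\bibitem{WY} S.~Wang and G.~Yang. Sampling densities and functional limits for elephant random walks. arXiv:2612.41078.

\end{thebibliography}

\end{document}
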